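\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\WF}{{\rm WF}^{\rm geo}}
\newcommand{\Ntr}{\mathcal{N}_{\rm tr}}
\newcommand{\Nmax}{\mathcal{N}_{\rm tr}^{\rm max}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\g}{\mathfrak{g}}
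\newcommand{\p}{\mathfrak{p}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\angb}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[Character expansions of theta representations]{Character expansions of theta representations and wavefront sets with several maximal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every coefficient in the Harish-Chandra local character expansion of an unramified theta representation. The covering group is any saturated tame cover of a split $p$-adic group, of arbitrary degree, with $p$ large. It follows that the Gao--Tsai formula for the leading coefficient is a mean value over rational forms, and can fail for individual orbits. The maximal rational orbits of a theta representation need not lie in a single geometric orbit. Lastly, we show that a genuine Iwahori-spherical representation can have arbitrarily many maximal geometric orbits, in contrast with the case of linear groups.
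\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field containing the group $\mu_n$ of all $n$-th roots of unity. Let $G$ be the group of $F$-points of a split connected reductive group, with Lie algebra $\g$, and let
$$\mu_n \hookrightarrow \wt{G} \twoheadrightarrow G$$
be a Brylinski--Deligne cover \cite{BD}. Near the identity, the character of a genuine representation $\pi$ of finite length has an expansion
\begin{equation} \label{E:char}
\chi_\pi=\sum_{\OO} c_\OO(\pi)\cdot \hat{\mu}_\OO
\end{equation}
over the nilpotent $G$-orbits in $\g$, see \cite{Li}. Write $\Ntr(\pi)$ for the set of $\OO$ with $c_\OO(\pi)\neq 0$, and $\Nmax(\pi)$ for the set of its maximal elements under $p$-adic closure. For $\OO\in\Nmax(\pi)$, the coefficient is the dimension of a generalized Whittaker model \cite{MW, Pat}. A coarser invariant is the geometric wavefront set $\WF(\pi)$. It consists of the maximal elements, under Zariski closure, among the geometric orbits containing a member of $\Ntr(\pi)$.

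The theta representation $\Theta$ is the analogue for $\wt{G}$ of the trivial representation. Its exceptional character $\nu$ determines a reflection subgroup $W_\nu$ of the Weyl group $W$. Let $\bO_\Theta$ be the orbit which the Springer correspondence attaches to $j_{W_\nu}^W\varepsilon$, where $\varepsilon$ is the sign character. For the covers considered below, the conjecture of Gao and Tsai \cite[Conjecture 2.5]{GaTs} asserts that
\begin{gather}
\Nmax(\Theta)\otimes F^{\rm al}=\{\bO_\Theta\}, \label{E:GT1}\\
c_\OO(\Theta)=\angb{j_{W_\nu}^W\varepsilon}{\varepsilon\otimes\sigma^{\X}}_W \quad \text{ for all } \OO\in\Nmax(\Theta). \label{E:GT2}
\end{gather}
Here $\sigma^\X$ is a permutation representation of $W$ on a finite quotient $\X$ of the cocharacter lattice.

Gao, Liu and Tsai \cite{GLT} computed $\bO_\Theta$ in all types and proved \eqref{E:GT2} for covers of $\GL_r$. Their argument requires $\bO_\Theta$ to be regular in a Levi subalgebra, and they left the other orbits open. For large $p$, Karasiewicz, Okada and Wang \cite{KOW} proved that
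\begin{equation} \label{E:KOW}
\WF(\Theta)=\{\bO_\Theta\},
\end{equation}
which is the geometric form of \eqref{E:GT1}. Gao and Wang \cite{GW} obtained the coefficient \eqref{E:GT2} in further cases where $\bO_\Theta$ is regular in a Levi subalgebra, and observed that the formula needs correction in general.

A second question raised in \cite[\S 1]{GLT} concerns all genuine Iwahori-spherical representations, whose wavefront sets are there expected to be singletons over $F^{\rm al}$. For linear groups and real infinitesimal character, $\WF$ is indeed a singleton by Ciubotaru, Mason-Brown and Okada \cite{CMO}, although this fails in positive depth \cite{Tsa}. For covers, an upper bound was conjectured in \cite{GLLS} and proved for real Satake parameters in \cite{GW}. It is attained in type $A$ but not always. See \cite{GWZ} for general representations of covers of $\GL_r$.

\subsection{Main results}
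Throughout, $p\nmid n$ and $p$ is large in the sense of \S \ref{SS:cov}. The cover is assumed to be saturated. This holds, in every degree, if $G$ has connected center, and it holds for covers of $\Sp_{2r}$ of odd degree. We do not treat non-saturated covers or small $p$.

Our first result gives the whole expansion \eqref{E:char} for $\Theta$. Let $\Phi$ be the root system of $G$. For a character $\kappa$ of $\X$, put
$$\Phi_\kappa=\{\alpha\in\Phi:\ \kappa(\alpha^\vee)=1\}.$$
Let $\C[\X]_m$ be the span of the characters $\kappa$ with $|\Phi|-|\Phi_\kappa|=m$, viewed as functions on $\X$. It is a module over the affine Weyl group. Every nilpotent orbit in $\g$ is the lift $\OO(x,e)$ of a nilpotent element $e$ in the reductive quotient at some point $x$ of the standard apartment. Let $W_x$ be the Weyl group of this quotient and $\mathcal{B}_e$ the Springer fiber. Let $\phi_e$ be the operator on $H^{\rm top}(\mathcal{B}_e)$ by which Frobenius permutes the irreducible components.

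\begin{thm}[Theorem \ref{T:exp}] \label{T:main1}
Let $\Theta$ be an unramified theta representation of $\wt{G}$. For every nilpotent orbit $\OO=\OO(x,e)$, maximal or not,
$$c_\OO(\Theta)=\Tr\left(\phi_e \ \middle|\ \Hom_{W_x}\big(H^{\rm top}(\mathcal{B}_e),\ \varepsilon\otimes\C[\X]_{\dim\OO}\big)\right).$$
\end{thm}

This settles the conjecture. Each of its two statements is false as it stands, and each has a precise replacement.

\begin{thm}[Theorems \ref{T:mean}, \ref{T:Sp} and Example \ref{E:G2}] \label{T:main2}
\leavevmode
\begin{enumerate}
\item[(i)] The right hand side of \eqref{E:GT2} is the mean value of $c_\OO(\Theta)$ over the unramified rational forms $\OO$ of $\bO_\Theta$.
\item[(ii)] For the five-fold cover of $G_2$, the coefficients of the rational forms of $\bO_\Theta$ take the values $8$, $4$ and $2$, while \eqref{E:GT2} predicts $4$.
\item[(iii)] For $\wt{\Sp}_{2r}^{(n)}$ with $n$ odd, $\Nmax(\Theta)$ is the set of open orbits in $\{X\in\g: X^n=0\}$. For each odd $n\geqslant 3$ there are infinitely many $r$ for which this set meets two different geometric orbits. This happens for $\wt{\Sp}_6^{(3)}$.
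\end{enumerate}
\end{thm}

The additional orbits in (iii) have an anisotropic factor in their centralizer. They lie in the Zariski closure of $\bO_\Theta$, so there is no conflict with \eqref{E:KOW}. Our last result shows that the singleton property fails for Iwahori-spherical representations even in the geometric sense.

\begin{thm}[Theorem \ref{T:many}] \label{T:main3}
Let $n\geqslant 3$ be odd and let $s\geqslant 1$. For a suitable $r$, there is an irreducible genuine Iwahori-spherical representation $\pi$ of $\wt{\Sp}_{2r}^{(n)}$, with real infinitesimal character, such that $\WF(\pi)$ has at least $2^s$ elements.
\end{thm}

The test functions of Barbasch and Moy \cite{BM}, which underlie \cite{Oka, KOW, GW}, isolate the coefficients of the largest orbits only. To reach the others, we take the Fourier transform on $\X$. This splits $\chi_\Theta$ into pieces indexed by the $W$-orbits of characters $\kappa$. We show in \S \ref{S:exp} that each piece is the endoscopic transfer of a constant function. It is therefore homogeneous, so that all of its coefficients are leading coefficients. The transfer of the zero orbit goes back to Assem \cite{Ass}, the affine Weyl group module $\C[\X]$ was studied by Sommers \cite{Som97}, and our computation with unramified tori follows DeBacker and Reeder \cite{DR}. Theorem \ref{T:main2} is proved in \S \ref{S:wf}. In \S \ref{S:iw} the same decomposition reduces Theorem \ref{T:main3} to a question about Jacquet modules of discrete series of $\Sp_{2r}$.

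\section{Covering groups and parahoric restriction}

\subsection{Covering groups} \label{SS:cov}
Let $\mathfrak{o}$ be the ring of integers of $F$, and $q$ the order of the residue field. We assume that $p\nmid n$. We also assume that $p$ exceeds a constant, depending on the root datum and on the ramification index of $F$, such that the hypotheses of \cite{DeB1, DeB2, KOW, CMO} hold for $G$ and its split endoscopic groups.

Let $Y$ be the cocharacter lattice of a split maximal torus $T$, and $Y^{sc}$ the coroot lattice. The cover is attached to a $W$-invariant quadratic form $Q$ on $Y$, with $\eta=\mathbf{1}$ as in \cite[\S 2.1]{GLT}. Its bilinear form satisfies $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\angb{\alpha}{y}$. Put
$$n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))},\qquad Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subset n\Z\},\qquad \X=Y/Y_{Q,n},$$
and let $Y_{Q,n}^{sc}$ be spanned by the $n_\alpha\alpha^\vee$. The cover is \emph{saturated} if $Y_{Q,n}\cap Y^{sc}=Y_{Q,n}^{sc}$. If $G$ has connected center, then $Y$ contains lifts of the fundamental coweights, and pairing with them shows that every cover is saturated. From now on $\wt{G}$ is saturated.

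The group $Y\rtimes W$ acts by affine maps on $\X$ and on the apartment $Y\otimes\R$. For $x\in Y\otimes\R$, let $G_x\supset G_x^+$ be the parahoric subgroup and its pro-$p$ radical, and let $\g_x\supset\g_x^+$ be the corresponding lattices. Write $\mathsf{G}_x$ and $\mathsf{g}_x$ for the quotients. The root system of $\mathsf{G}_x$ is $\Phi_x=\{\alpha:\angb{\alpha}{x}\in\Z\}$. Its Weyl group $W_x$ is the stabilizer of $x$ in $Y^{sc}\rtimes W$, and it embeds in $W$ by taking linear parts.

\begin{lm} \label{L:stab}
\leavevmode
\begin{enumerate}
\item[(i)] For $y\in Y$, the stabilizer $W_{x,y}\subset W_x$ of the class of $y$ in $\X$ is the Weyl group of $\Phi_{x,y}=\{\alpha:\angb{\alpha}{x-y}\in n_\alpha\Z\}$.
\item[(ii)] For $\kappa\in\widehat{\X}:=\Hom(\X,\C^\times)$, the stabilizer $W_\kappa\subset W$ is the Weyl group of $\Phi_\kappa$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $u\in W_x$ have linear part $w$. Then $u(y)-y=w(y-x)-(y-x)$ lies in $Y^{sc}$. By saturation, $u$ fixes the class of $y$ if and only if $w$ fixes $x-y$ modulo $Y_{Q,n}^{sc}$. Thus $W_{x,y}$ is identified with the stabilizer of $x-y$ in the affine Weyl group $Y_{Q,n}^{sc}\rtimes W$, and such a stabilizer is generated by reflections. This proves (i). For (ii), write $\kappa=\exp(2\pi i B_Q(y,\cdot)/n)$ with $y\in Y$. Then $W_\kappa=W_{0,y}$ and $\Phi_\kappa=\Phi_{0,y}$.
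\end{proof}

Extend $\kappa$ to $Y\rtimes W_\kappa$ trivially on $W_\kappa$, and set $E_\kappa=\Ind_{Y\rtimes W_\kappa}^{Y\rtimes W}\kappa$. Fourier expansion on $\X$ gives
\begin{equation} \label{E:Fourier}
\C[\X]=\bigoplus_{\kappa\in\widehat{\X}/W}E_\kappa,\qquad \C[\X]_m=\bigoplus_{\substack{\kappa\in\widehat{\X}/W\\ |\Phi|-|\Phi_\kappa|=m}}E_\kappa.
\end{equation}

\subsection{Nilpotent orbits and test functions}
Fix a character $\psi$ of $F$ which is non-trivial on $\mathfrak{o}$ and trivial on its maximal ideal. Fix an invariant form on $\g$ for which $\g_x$ and $\g_x^+$ are dual lattices. Fourier transforms are taken with the self-dual measure. Each adjoint orbit carries the measure that is self-dual for its symplectic form, as in \cite{MW}.

By a \emph{germ} we mean a distribution $D=\sum_\OO c_\OO\hat{\mu}_\OO$ on the topologically nilpotent set of $\g$. Its \emph{restriction at $x$} is the function on the nilpotent elements of $\mathsf{g}_x$ given by
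$$D_x(Z)={\rm vol}(\g_x^+)^{-1}\cdot D(\mathbf{1}_{Z+\g_x^+}).$$
If $\pi$ has depth zero, then \eqref{E:char} holds on the whole topologically nilpotent set, see \cite{DeB1} and, for covers, \cite[\S 2]{KOW}. Hence $\chi_\pi$ is a germ, and
$$(\chi_\pi)_x(Z)=\Tr\big(\exp Z\ \big|\ \pi^{G_x^+}\big).$$

Let $e\in\mathsf{g}_x$ be nilpotent. Complete it to an $\mathfrak{sl}_2$-triple and lift this to a triple $(\dot e,\dot h,\dot e_-)$ in $\g_x$. The orbit of $\dot e$ is denoted by $\OO(x,e)$, and every nilpotent orbit arises in this way \cite{BM, DeB2}. The dimension of $\OO(x,e)$ depends only on the geometric orbit of $e$, and it increases strictly with that orbit \cite{Oka}.

Let $\mathsf{m}\subset\mathsf{g}_x$ be the sum of the weight spaces of weight $\leqslant -2$ and of a Lagrangian subspace in weight $-1$. For an invariant function $\varphi$ on the nilpotent elements, put
$$\angb{\varphi}{\Gamma_e}=|\mathsf{m}|^{-1}\sum_{Z\in\mathsf{m}}\varphi(Z)\,\psi(-\angb{e}{Z}).$$
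This is the inner product with Kawanaka's generalized Gelfand--Graev character. The following is the triangularity of \cite{BM}, with the diagonal entries evaluated.

\begin{lm} \label{L:tri}
Let $\OO=\OO(x,e)$, and let $D=\sum c_{\OO'}\hat\mu_{\OO'}$ be a germ with $c_{\OO'}=0$ whenever $\dim\OO'>\dim\OO$. Then $\angb{D_x}{\Gamma_e}=c_\OO$. In particular, a germ is determined by its restrictions.
\end{lm}
\begin{proof}
Let $\Sigma\subset\g_x$ be the preimage of $e+\mathsf{m}^\perp$. Taking Fourier transforms gives
$$\angb{D_x}{\Gamma_e}=\sum_{\OO'}c_{\OO'}\,\mu_{\OO'}(\Sigma).$$
The group $\exp\mathsf{m}$ acts freely on $e+\mathsf{m}^\perp$, with the Slodowy slice at $e$ as a cross-section. Let $Z$ lie in this slice. Then ${\rm ad}\,Z$ is the sum of ${\rm ad}\,e$ and an operator which does not raise weights. So on each Moy--Prasad quotient at $x$, the image of ${\rm ad}\,Z$ and the kernel of ${\rm ad}\,e_-$ together span. By successive approximation, every element of $\Sigma$ is conjugate into $\dot e+\ker({\rm ad}\,\dot e_-)$ under the preimage of $\exp\mathsf{m}$ in $G_x$.

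A nilpotent element of this $p$-adic slice, other than $\dot e$, has an orbit of dimension greater than $\dim\OO$. Hence only $\OO'=\OO$ contributes, and $\OO\cap\Sigma$ is a disjoint union of $|\mathsf{m}|$ conjugates of $G_x^+\cdot\dot e$. In the symplectic space $\g/\g_{\dot e}$, the images of $\g_x^+$ and $\g_x$ are dual lattices. The index of one in the other is $|\mathsf{g}_x/\ker({\rm ad}\,e)|=|\mathsf{m}|^2$. Thus $G_x^+\cdot\dot e$ has volume $|\mathsf{m}|^{-1}$, and $\mu_\OO(\Sigma)=1$.
\end{proof}

For $u\in W_x$, let $Q_u$ be the Green function of $\mathsf{G}_x$ attached to a torus of type $u$, viewed on nilpotent elements. For a $W_x$-module $E$, put
$$R_x(E)=|W_x|^{-1}\sum_{u\in W_x}\Tr(u|E)\,Q_u.$$
We normalize the Springer action so that $H^0(\mathcal{B}_e)$ is trivial. Let $d=\dim\mathcal{B}_e$, and let $\phi_e$ act on $H^{2i}(\mathcal{B}_e)$ as $q^{-i}$ times Frobenius. We will use Kawanaka's formula, proved by Lusztig \cite[\S 7]{Lus} (see also \cite{Tay}):
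\begin{equation} \label{E:Kaw}
\angb{Q_u}{\Gamma_e}=\varepsilon(u)\sum_{i=0}^{d}q^{d-i}\,\Tr\big(u\phi_e\ \big|\ H^{2i}(\mathcal{B}_e)\big).
\end{equation}

\subsection{Iwahori-spherical representations} \label{SS:Iw}
Fix a splitting of the cover over $G_0$, and an Iwahori subgroup $I\subset G_0$. Let $\mathcal{H}$ be the genuine Iwahori--Hecke algebra. It contains the Hecke algebra of $Y_{Q,n}^{sc}\rtimes W$ with parameter $q$ \cite{Sav}. We recall the structure of $\pi^{G_x^+}$ for an Iwahori-spherical $\pi$ from \cite[\S\S 2--3]{KOW} and \cite[\S\S 2--3]{GW}.

The group $\wt{G}_x/G_x^+$ is a central quotient of a finite reductive group with root system $\Phi_x$. Conjugating the genuine character $\chi_0$ that is trivial on $T(\mathfrak{o})$ by $y(\varpi)$ gives characters $\chi_y$, indexed by $y\in\X$. The representation $\pi^{G_x^+}$ is a direct sum, over $y\in\X/W_x$, of representations in the principal series of $\chi_y$. By Lemma \ref{L:stab}, the intertwining algebra of this series is the Hecke algebra of $W_{x,y}$. It is identified with the parahoric subalgebra of $\mathcal{H}$ attached to the stabilizer of $x-y$ in $Y_{Q,n}^{sc}\rtimes W$. Under this identification:
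\begin{equation} \label{E:par}
\text{the $\chi_y$-part of $\pi^{G_x^+}$ corresponds to the restriction of $\pi^I$.}
\end{equation}

A theta representation $\Theta$ is the Langlands quotient of the principal series with exceptional character $\nu$, where $\nu(n_\alpha\alpha^\vee)=1$ for all simple $\alpha$. We take it to be unramified. Then $\Theta^I$ is one-dimensional, and each simple reflection of $Y_{Q,n}^{sc}\rtimes W$ acts on it by $q$.

\begin{prop} \label{P:theta}
For every $x$, one has $(\chi_\Theta)_x=R_x(\C[\X])$.
\end{prop}
\begin{proof}
By \eqref{E:par}, the $\chi_y$-part is the irreducible constituent attached to the index character of the Hecke algebra of $W_{x,y}$. By Lemma \ref{L:stab}(i), the semisimple element dual to $\chi_y$ has connected centralizer. So this constituent is the semisimple character of its series, which is the average of the Deligne--Lusztig characters over $W_{x,y}$, see \cite[\S 10]{DL}. On unipotent elements it equals
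$$|W_{x,y}|^{-1}\sum_{u\in W_{x,y}}Q_u=R_x\big(\Ind_{W_{x,y}}^{W_x}\mathbf{1}\big).$$
Summing over $y\in\X/W_x$ gives the result.
\end{proof}

\section{The character expansion of theta representations} \label{S:exp}

\subsection{The distributions $T_\kappa$}
Let $\mathfrak{o}^{\rm ur}$ be the ring of integers of the maximal unramified extension of $F$. For $w\in W$, choose $Z_w\in\mathfrak{t}(\mathfrak{o}^{\rm ur})$ such that $w\,\Fr(Z_w)=Z_w$ and every $\alpha(Z_w)$ is a unit. By Lang's theorem, $Z_w$ is conjugate under $G_0(\mathfrak{o}^{\rm ur})$ to an element $X_w\in\g_0$. The centralizer $T_w$ of $X_w$ is unramified, and $H^1(F,T_w)$ is identified by the valuation with the torsion subgroup of $Y/(1-w)Y$, see \cite[\S 2]{DR}.

Let $\kappa$ be a character of $Y$ whose stabilizer $W_\kappa$ is the Weyl group of $\Phi_\kappa$. For $w\in W_\kappa$, it defines a character of $H^1(F,T_w)$. Set
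$$T_\kappa=|W_\kappa|^{-1}\sum_{w\in W_\kappa}\varepsilon(w)\sum_{X}\kappa\big({\rm inv}(X_w,X)\big)\,\mu_X,$$
where $X$ runs over the $G$-orbits in the stable class of $X_w$. These orbits consist of compact elements. So by \cite[Theorem 2.1.5]{DeB1}, the Fourier transform $\hat T_\kappa$ is a germ on the topologically nilpotent set. Its coefficients $a_\OO(\kappa)$ are obtained from the definition of $T_\kappa$ by replacing $\mu_X$ with the Shalika germ $\Gamma_\OO(X)$.

\begin{prop} \label{P:res}
For every $x$, one has $(\hat T_\kappa)_x=R_x(E_\kappa)$.
\end{prop}
\begin{proof}
By definition,
$$(\hat\mu_X)_x(Z)=\int_{(G\cdot X)\cap\g_x}\psi(\angb{X'}{Z})\,d\mu_X(X').$$
We therefore list the $G_x$-orbits in $\g_x$ which lie in the stable class of $X_w$.

An element $X$ of such an orbit has regular semisimple reduction. Hence $X=g\cdot vZ_w$ with $g\in G_x(\mathfrak{o}^{\rm ur})$ and $v\in W$, and the coset $W_xv$ is determined by $X$. Since $X$ is rational, $g^{-1}\Fr(g)$ normalizes $T$, and its image $u\in W_x$ has linear part $vwv^{-1}$. Conversely, by Lang's theorem, each coset $W_xv$ for which $vwv^{-1}$ is the linear part of an element $u\in W_x$ gives exactly one $G_x$-orbit.

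Write $v^{-1}uv=(\lambda,w)\in Y\rtimes W$. Comparing the Frobenius cocycles of $X$ and $X_w$ shows that ${\rm inv}(X_w,X)$ is the class of $\lambda$. (The opposite sign convention replaces $\kappa$ by $\kappa^{-1}$, which does not affect $\Phi_\kappa$.)

Put $N=|\Phi_x|/2$. The lattice calculation in Lemma \ref{L:tri} shows that $G_x^+\cdot X$ has volume $q^{-N}$. So the orbit of $X$ contributes
$$q^{-N}\sum_{X'\in\mathsf{G}_x\cdot\bar X}\psi(\angb{X'}{Z})=\varepsilon(u)\,Q_u(Z),$$
by Kazhdan's theorem \cite{Kaz}. Since $\varepsilon(u)=\varepsilon(w)$, we obtain
$$(\hat T_\kappa)_x=\frac{1}{|W_x|}\sum_{u\in W_x}\Bigg(\frac{1}{|W_\kappa|}\sum_{\substack{v\in W\\ v^{-1}uv\in Y\rtimes W_\kappa}}\kappa(v^{-1}uv)\Bigg)Q_u.$$
The inner sum is the character of $E_\kappa$ at $u$.
\end{proof}

For $\kappa=1$ we get $(\hat T_1)_x=R_x(\mathbf{1})=1$. Lemma \ref{L:tri} then shows that
\begin{equation} \label{E:triv}
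a_{\{0\}}(1)=1,\qquad a_\OO(1)=0\ \text{ for }\OO\neq\{0\}.
\end{equation}

\subsection{Homogeneity}

\begin{prop} \label{P:hom}
One has $a_\OO(\kappa)=0$ unless $\dim\OO=|\Phi|-|\Phi_\kappa|$.
\end{prop}
\begin{proof}
Let $H$ be the split endoscopic group with maximal torus $T$ and root system $\Phi_\kappa$. For $w\in W_\kappa$, the element $Z_w$ also defines an element $X_w^H$ of its Lie algebra $\mathfrak{h}$.

By the theorems of Waldspurger and Ng\^o \cite{Wal, Ngo}, each $f\in C_c^\infty(\g)$ has a transfer $f^H\in C_c^\infty(\mathfrak{h})$. This means that for $G$-regular $X^H\in\mathfrak{h}$, the stable orbital integral of $f^H$ at $X^H$ equals
$$\sum_X\Delta(X^H,X)\,\mu_X(f).$$
Our measures already include the Weyl discriminants, so $\Delta$ is the transfer factor of \cite{LS} without the term $\Delta_{\rm IV}$. It transforms by $\kappa$ when $X$ varies in its stable class. It is unchanged when both arguments are multiplied by a square.

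We may normalize $\Delta$ so that $\Delta(X_w^H,X_w)=1$ for all $w\in W_\kappa$. Indeed, apply the fundamental lemma for $\mathbf{1}_{\g_0}$ and $\mathbf{1}_{\mathfrak{h}_0}$ at $X_w^H$. Each side has a single non-zero term. These terms are $q^{-|\Phi|/2}|\mathsf{G}_0/\mathsf{T}_w|$ and $q^{-|\Phi_\kappa|/2}|\mathsf{H}_0/\mathsf{T}_w|$, and their ratio does not depend on $w$.

For $t\in F^\times$, define $T_\kappa^t$ like $T_\kappa$, but with $t^2X_w$ in place of $X_w$. Define $T_1^{H,t}$ in the same way for the group $H$ and the trivial character. As $W_\kappa$ is the Weyl group of $H$, the above gives
$$T_\kappa^t(f)=T_1^{H,t}(f^H).$$
With our measures, $\Gamma_\OO(t^2X)=|t|^{|\Phi|-\dim\OO}\,\Gamma_\OO(X)$. Fix $f$, take $t$ small, and expand both sides in Shalika germs. Applying \eqref{E:triv} to $H$, we get
$$\sum_\OO a_\OO(\kappa)\,|t|^{|\Phi|-\dim\OO}\,\mu_\OO(f)=|t|^{|\Phi_\kappa|}\,f^H(0).$$
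Now compare powers of $|t|$ and use the linear independence of the $\mu_\OO$.
\end{proof}

\begin{thm} \label{T:exp}
For every nilpotent orbit $\OO=\OO(x,e)$, one has
$$c_\OO(\Theta)=\Tr\left(\phi_e \ \middle|\ \Hom_{W_x}\big(H^{\rm top}(\mathcal{B}_e),\ \varepsilon\otimes\C[\X]_{\dim\OO}\big)\right).$$
\end{thm}
\begin{proof}
By Propositions \ref{P:theta} and \ref{P:res} and \eqref{E:Fourier}, the germs $\chi_\Theta$ and $\sum_{\kappa\in\widehat\X/W}\hat T_\kappa$ have the same restrictions. By Lemma \ref{L:tri},
\begin{equation} \label{E:sum}
\chi_\Theta=\sum_{\kappa\in\widehat\X/W}\hat T_\kappa.
\end{equation}
Fix $m$, and put $E=\C[\X]_m$ and $D=\sum_{\dim\OO=m}c_\OO(\Theta)\hat\mu_\OO$. Proposition \ref{P:hom} shows that $D$ is the sum of the $\hat T_\kappa$ with $|\Phi|-|\Phi_\kappa|=m$. Hence $D_x=R_x(E)$. By \eqref{E:Kaw}, for every nilpotent $e'\in\mathsf{g}_x$,
\begin{equation} \label{E:pair}
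\angb{D_x}{\Gamma_{e'}}=\sum_i q^{\dim\mathcal{B}_{e'}-i}\,\Tr\left(\phi_{e'}\ \middle|\ \Hom_{W_x}\big(H^{2i}(\mathcal{B}_{e'}),\varepsilon\otimes E\big)\right).
\end{equation}
We have used that $E$ is defined over $\Q$ and that $\phi_{e'}$ has finite order. These traces are thus rational, and are unchanged by duality.

Call the geometric orbit attached to an irreducible $W_x$-module by the Springer correspondence its \emph{support}. Every constituent of $H^{2i}(\mathcal{B}_{e'})$ below the top degree has support strictly greater than the orbit of $e'$ \cite{BoMa}.

Let $\mathsf{O}$ be maximal among the supports of the constituents of $\varepsilon\otimes E|_{W_x}$. For a rational point $e'$ of $\mathsf{O}$, only the top degree contributes to \eqref{E:pair}. Let $A$ be the component group of the centralizer of $e'$ in the adjoint group. Since $\mathsf{G}_x$ is split, we may choose $e'$ so that Frobenius acts trivially on $A$. Then $\phi_{e'}$ acts by a non-zero scalar on each $A$-isotypic part of the top cohomology. Twisting $e'$ by $a\in A$ replaces $\phi_{e'}$ by $a\phi_{e'}$. By the linear independence of the characters of $A$, the number \eqref{E:pair} is non-zero for some twist. Lemma \ref{L:tri} now gives $\dim\OO(x,e')\leqslant m$.

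Suppose that $\dim\OO(x,e)=m$. By what we have just shown, no constituent of $\varepsilon\otimes E|_{W_x}$ has support strictly greater than the orbit of $e$. So for $e'=e$, only the top degree contributes to \eqref{E:pair}. The left hand side is $c_{\OO(x,e)}(\Theta)$ by Lemma \ref{L:tri}.
\end{proof}

In particular, all the coefficients $c_\OO(\Theta)$ are integers.

\section{Wavefront sets of theta representations} \label{S:wf}

\subsection{The mean value formula}
For a geometric nilpotent orbit $\bO$, let $\sigma_\bO\in{\rm Irr}(W)$ be the Springer representation attached to $\bO$ and the trivial local system. Recall that the $b$-invariant of an irreducible $W$-module is the lowest degree in which it occurs in the symmetric algebra. That of $\sigma_\bO$ is $(|\Phi|-\dim\bO)/2$.

The module $\Ind_{W_\kappa}^W\varepsilon$ contains $j_{W_\kappa}^W\varepsilon$ once. This constituent has $b$-invariant $|\Phi_\kappa|/2$, and all the others have larger $b$-invariant \cite[\S 11.2]{Car}. Moreover $j_{W_\kappa}^W\varepsilon=\sigma_{\bO_\kappa}$ for an orbit $\bO_\kappa$, see \cite{Som01}.

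Choose a rational point $e\in\mathsf{g}_0$ of type $\bO$, and let $A_e$ be the component group of its centralizer. Let $e_a$ be the twist of $e$ by $a\in A_e$. We call the orbits $\OO_a=\OO(0,e_a)$ the \emph{unramified forms} of $\bO$.

\begin{thm} \label{T:mean}
For every geometric nilpotent orbit $\bO$,
$$\frac{1}{|A_e|}\sum_{a\in A_e}c_{\OO_a}(\Theta)=\#\{\kappa\in\widehat\X/W:\ \bO_\kappa=\bO\}.$$
For $\bO=\bO_\Theta$, this number equals $\angb{j_{W_\nu}^W\varepsilon}{\varepsilon\otimes\sigma^\X}_W$.
\end{thm}
\begin{proof}
Averaging $a\phi_e$ over $a\in A_e$ projects $H^{\rm top}(\mathcal{B}_e)$ onto its invariant part $\sigma_\bO$. On this irreducible $W$-module $\phi_e$ is a scalar. The scalar is $1$, because $\phi_e$ fixes the sum of the components. By Theorem \ref{T:exp}, the mean value is
$$\sum_{\kappa\in\widehat\X/W,\ |\Phi|-|\Phi_\kappa|=\dim\bO}\angb{\sigma_\bO}{\Ind_{W_\kappa}^W\varepsilon}_W.$$
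By the comparison of $b$-invariants, a term is $1$ if $\bO_\kappa=\bO$, and is $0$ otherwise. This proves the first assertion. Combined with \eqref{E:KOW}, it shows that $\dim\bO_\kappa\leqslant\dim\bO_\Theta$ for all $\kappa$.

The representation $\sigma^\X$ is given by the action $y\mapsto w(y-\rho^\vee)+\rho^\vee$, where $\rho^\vee$ is the half sum of the positive coroots. For $w\in W_\kappa$, the element $\rho^\vee-w\rho^\vee$ lies in the span of the coroots of $\Phi_\kappa$, on which $\kappa$ is trivial. Hence $\sigma^\X=\bigoplus_{\kappa\in\widehat\X/W}\Ind_{W_\kappa}^W\mathbf{1}$. The terms with $\dim\bO_\kappa<\dim\bO_\Theta$ do not contribute to the multiplicity of $\sigma_{\bO_\Theta}$ in $\varepsilon\otimes\sigma^\X$, again by the $b$-invariants. The second assertion follows.
\end{proof}

\subsection{Characters of Levi type}
Suppose that $\Phi_\kappa$ is the root system of a Levi subgroup $L_\kappa$. This holds for every $\kappa\in\widehat\X$ if $n$ is prime to the bad primes of $G$. Choose a parabolic subgroup $P_\kappa$ with Levi factor $L_\kappa$. For every $x$, the group $W_x\cap(Y\rtimes W_\kappa)$ is the pointwise stabilizer in $W_x$ of an affine subspace through $x$. It is therefore generated by reflections in roots of $\Phi_\kappa$, and $\kappa$ is trivial on it. By Mackey's formula,
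\begin{equation} \label{E:Levi}
E_\kappa|_{W_x}\simeq\big(\Ind_{W_\kappa}^W\mathbf{1}\big)|_{W_x}.
\end{equation}

\begin{prop} \label{P:Levi}
If $\Phi_\kappa$ is a Levi subsystem, then $\hat T_\kappa$ is the germ of $\Ind_{P_\kappa}^G\mathbf{1}$. Thus $a_\OO(\kappa)\neq0$ if and only if $\OO$ meets the nilradical of $P_\kappa$ in a non-empty open set. In that case, for $X\in\OO$, the coefficient $a_\OO(\kappa)$ is the number of $G$-conjugates of $P_\kappa$ whose nilradical contains $X$.
\end{prop}
\begin{proof}
The $G_x^+$-invariants of $\Ind_{P_\kappa}^G\mathbf{1}$ form a sum of permutation representations of $\mathsf{G}_x$ on partial flag varieties. These are indexed by $W_x\backslash W/W_\kappa$, and their total character on unipotent elements is $R_x(\Ind_{W_\kappa}^W\mathbf{1})$. The first claim follows from \eqref{E:Levi}, Proposition \ref{P:res} and Lemma \ref{L:tri}. The coefficients are given in \cite[II.1.3]{MW}.
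\end{proof}

\begin{eg} \label{E:G2}
Let $G=G_2$, with $Q=1$ on the short coroots. The rational forms $\OO_K$ of the subregular orbit are indexed by the cubic \'etale $F$-algebras $K$. An element of $\OO_K$ lies in the nilradical of one Heisenberg parabolic subgroup, and of $|\Hom_F(K,F)|$ maximal parabolic subgroups of the other type.

For $n=5$, the group $\widehat\X$ is a plane over $\mathbb{F}_5$. Its six lines are the six root hyperplanes. So there are two $W$-orbits of characters for each maximal Levi subgroup, and
$$\chi_\Theta=\hat\mu_{\{0\}}+\sum_K\big(2+2\,|\Hom_F(K,F)|\big)\,\hat\mu_{\OO_K}.$$
The leading coefficient is $8$ for $K=F^3$, and $2$ if $K$ is a field. It is $4$ in the remaining cases, and the mean value in Theorem \ref{T:mean} is also $4$.

Theorem \ref{T:exp} applies at the bad primes as well. For $n=6$, the group $\widehat\X$ has order $12$. It has four $W$-orbits, with $\Phi_\kappa$ of type $G_2$, $\tilde A_2$, $A_1+\tilde A_1$ and $\tilde A_1$. The last of these gives the Heisenberg parabolic subgroup. The other three give the non-regular orbits of dimension $0$, $6$ and $8$, each of which has a single rational form. Hence $\chi_\Theta$ is the sum of the $\hat\mu_\OO$ over all non-regular orbits $\OO$.
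\end{eg}

\subsection{Type C}
For the rest of the paper, $G=\Sp(V)=\Sp_{2r}$, the degree $n=2g+1\geqslant 3$ is odd, and $Q=1$ on the short coroots. Then $Y_{Q,n}=nY$. The $W$-orbits in $\widehat\X$ correspond to the tuples $(r_0,r_1,\dots,r_g)$ of non-negative integers with sum $r$, and
\begin{equation} \label{E:Lk}
L_\kappa=\GL_{r_1}\times\cdots\times\GL_{r_g}\times\Sp_{2r_0}.
\end{equation}

\begin{thm} \label{T:Sp}
The set $\Nmax(\Theta)$ consists of the orbits which are open in
$$\mathcal{Z}=\{X\in\g:\ X^n=0\}.$$
If $2r=2an+3(n-1)$ with $a\geqslant 0$, then it contains orbits of both types $(n^{2a+2},n-3)$ and $(n^{2a},(n-1)^3)$.
\end{thm}
\begin{proof}
By \eqref{E:sum} and Proposition \ref{P:Levi}, the expansion of $\chi_\Theta$ is a sum of expansions with non-negative coefficients. So the union of the closures of the orbits in $\Ntr(\Theta)$ is the union of the $G$-conjugates of the nilradicals of the $P_\kappa$. This is the set of $X$ for which there is a self-dual flag $0=V_0\subset V_1\subset\cdots\subset V_n=V$ with $XV_i\subset V_{i-1}$.

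Such an $X$ lies in $\mathcal{Z}$. Conversely, let $X\in\mathcal{Z}$. The weights $j$ of an associated $\mathfrak{sl}_2$-triple on $V$ satisfy $|j|\leqslant 2g$. Give the weight space of weight $j$ the degree ${\rm sgn}(j)\lceil|j|/2\rceil\in[-g,g]$. The resulting filtration is self-dual, and $X$ strictly raises the degree. So the union is $\mathcal{Z}$, which proves the first assertion.

Now let $2r=2an+3(n-1)$. The largest geometric orbit with $X^n=0$ has type $(n^{2a+2},n-3)$, and its rational forms are open in $\mathcal{Z}$. For $X\in\g$, consider the quadratic form $b_X(v)=\angb{X^{n-2}v}{v}$ modulo its radical. Each pair of Jordan blocks of size $n$ contributes $\mathbb{H}^2$, where $\mathbb{H}$ is the hyperbolic plane. The blocks of size $n-1$ contribute the quadratic form on their multiplicity space, and smaller blocks contribute nothing.

Choose $X$ of type $(n^{2a},(n-1)^3)$ whose ternary form $b$ is anisotropic. Then $b_X=\mathbb{H}^{2a}\perp b$. If $X'\in\mathcal{Z}$ is close to $X$, then $b_{X'}$ contains $b_X$ as a subform. Also, the type of $X'$ dominates that of $X$, so it is one of the two types in the statement. If it were $(n^{2a+2},n-3)$, then $b_{X'}=\mathbb{H}^{2a+2}$, and $b$ would embed in $\mathbb{H}^2$ by Witt cancellation. This is impossible, as every three-dimensional subspace of $\mathbb{H}^2$ contains an isotropic vector. So $X'$ lies in the geometric orbit of $X$, in which $G\cdot X$ is open. Hence $G\cdot X$ is open in $\mathcal{Z}$.
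\end{proof}

For $\wt{\Sp}_6^{(3)}$, the two types are $(3,3)$ and $(2,2,2)$.

\section{Wavefront sets of Iwahori-spherical representations} \label{S:iw}

\subsection{Reduction to the linear group}
We continue with $\wt{G}=\wt{\Sp}_{2r}^{(n)}$. Savin's isomorphism \cite{Sav} identifies $\mathcal{H}$ with the Iwahori--Hecke algebra of $G$, compatibly with $nY\rtimes W\simeq Y\rtimes W$. Thus each Iwahori-spherical representation $\pi'$ of $G$ corresponds to a genuine one. We write $i_L$ and $r_L$ for normalized parabolic induction and the normalized Jacquet functor.

\begin{prop} \label{P:germ}
Let $\pi'$ be irreducible and Iwahori-spherical with real infinitesimal character, and let $\pi$ be the corresponding genuine representation. Then $\pi$ has the same germ as the representation $\bigoplus_{\kappa\in\widehat\X/W}i_{L_\kappa}r_{L_\kappa}\pi'$ of $G$.
\end{prop}
\begin{proof}
Let $M$ be the $W$-module underlying the graded Hecke algebra module of $\pi'$. The restriction of $(\pi')^I$ to any parahoric subalgebra specializes at $q=1$ to the restriction of $M$, see \cite{BM89, CMO}. The $W$-module attached in the same way to $i_{L_\kappa}r_{L_\kappa}\pi'$ is $\Ind_{W_\kappa}^W(M|_{W_\kappa})$.

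For a $W_x$-module $E$, let $\rho_x(E)$ be the corresponding representation of $\mathsf{G}_x$ in the unipotent principal series. Since $n$ is odd, $\Phi_{x,y}$ is a Levi subsystem of $\Phi_x$. By \eqref{E:par}, the $\chi_y$-part of $\pi^{G_x^+}$ is Harish-Chandra induced from this Levi subgroup. The inducing representation is a character times the unipotent principal series representation attached to $M|_{W_{x,y}}$. So on unipotent elements, the $\chi_y$-part has the character of $\rho_x(\Ind_{W_{x,y}}^{W_x}M)$.

Summing over $y$, we find that $(\chi_\pi)_x$ is the character of $\rho_x(M\otimes\C[\X])$. By \eqref{E:Fourier} and \eqref{E:Levi},
$$M\otimes\C[\X]\simeq\bigoplus_{\kappa\in\widehat\X/W}\Ind_{W_\kappa}^W(M|_{W_\kappa})$$
as $W_x$-modules. Now apply Lemma \ref{L:tri}.
\end{proof}

In what follows, all representations of linear groups are Iwahori-spherical with real infinitesimal character. For an irreducible representation $\sigma$ of $\GL_m$ or $\Sp_{2m}$, let $\lambda(\sigma)$ be the partition of $m$ or $2m+1$ attached to the nilpotent part of its Kazhdan--Lusztig parameter. Sums of partitions are taken row by row, $\cup$ is the union of parts, and $\leqslant$ is the dominance order.

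For an irreducible representation $\delta$ of $G$, let $\mathcal{P}(\delta)$ be the set of partitions
$$\Lambda=\lambda(\sigma)\cup\bigcup_{i=1}^g\big(\lambda(\tau_i)\cup\lambda(\tau_i)\big),$$
where $\tau_1\otimes\cdots\otimes\tau_g\otimes\sigma$ runs over the irreducible subquotients of $r_L\delta$ and $L$ runs over the groups \eqref{E:Lk}. Let $d_{BV}$ be the Barbasch--Vogan duality. Thus $d_{BV}(\Lambda)$ is obtained by transposing $\Lambda$, removing a box from the last row, and taking the $C$-collapse.

\begin{cor} \label{C:WF}
Let $\pi$ be the genuine representation corresponding to the Aubert--Zelevinsky dual of $\delta$. Then $\WF(\pi)$ is the set of maximal elements of $d_{BV}(\mathcal{P}(\delta))$.
\end{cor}
\begin{proof}
By \cite{CMO}, the geometric wavefront set of the Aubert--Zelevinsky dual of an irreducible representation is the Barbasch--Vogan dual of the nilpotent orbit in its parameter. The Aubert--Zelevinsky involution commutes with Jacquet functors, up to passing to the opposite parabolic subgroup. This last operation does not change the partitions $\Lambda$. Parabolic induction induces wavefront sets \cite[II.1.3]{MW}, and $d_{BV}$ takes saturation of orbits to induction of orbits \cite{BV}. Finally, no cancellation occurs in Proposition \ref{P:germ}, since leading coefficients are positive.
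\end{proof}

\subsection{Jacquet modules of discrete series}
We first record a general inequality. If $\tau_1\otimes\cdots\otimes\tau_h\otimes\sigma$ occurs in a Jacquet module of an irreducible representation $\delta$ of a symplectic group, then
\begin{equation} \label{E:dom}
\lambda(\delta)\leqslant\lambda(\sigma)+2\sum_i\lambda(\tau_i).
\end{equation}
Similarly, $\lambda(\tau)\leqslant\sum_i\lambda(\tau_i)$ for Jacquet modules of general linear groups.

Indeed, up to the sign character, the $W$-module of $\delta$ is contained in the cohomology of the Springer fiber over the orbit $\lambda(\delta)$ \cite{KL}. The Weyl group module of the subquotient contains a Springer representation supported on its own orbit. By \cite{BoMa}, the orbit $\lambda(\delta)$ then lies in the closure of the induced orbit. That orbit is a collapse of the right hand side of \eqref{E:dom}.

Let $\p=(p_1>\cdots>p_k)$ be a partition of $2r+1$ into odd parts $p_j=2a_j+1$. The number $k$ is odd. Fix the signs $\epsilon_j$ by
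$$\epsilon_k=1,\qquad \epsilon_{2i-1}=\epsilon_{2i}\neq\epsilon_{2i+1}.$$
Let $\delta(\p)$ be the discrete series of $\Sp_{2r}$ with Jordan blocks $p_j$, attached to the trivial character of $F^\times$, and with signs $\epsilon_j$. Write ${\rm St}[b,a]$ for the generalized Steinberg representation with exponents $a,a-1,\dots,b$. Let $\Jac_x$ be the part of the Jacquet module along $\GL_1\times\Sp_{2r-2}$ on which $\GL_1$ acts by $|\cdot|^x$. We use the following facts from \cite{MT} and \cite[\S\S 7--8]{Xu}.
\begin{enumerate}
\item[(J1)] The representation $\delta(\p)$ embeds in the representation induced from the ${\rm St}[-a_{2i},a_{2i-1}]$ and the Steinberg representation of $\Sp_{2a_k}$. In particular, it is Iwahori-spherical.
\item[(J2)] If $p_j=1$, then $\Jac_{a_j}\delta(\p)=0$. The same holds if $p_{j+1}=p_j-2$ and $\epsilon_j\neq\epsilon_{j+1}$. In all other cases, $\Jac_{a_j}\delta(\p)$ is the irreducible tempered representation obtained by replacing $p_j$ with $p_j-2$ and keeping the signs.
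\end{enumerate}
We call a sequence of exponents in the minimal Jacquet module a \emph{word}. By (J1) and Tadi\'c's formula \cite{Tad}, every word of $\delta(\p)$ is a shuffle of $k$ strings $(a_j,a_j-1,\dots)$, some of which may be empty. For a multisegment $\mathfrak{m}$, let $L(\mathfrak{m})$ be the representation with Langlands data $\mathfrak{m}$. It embeds in the product of the Steinberg representations of its segments, arranged by non-decreasing upper end.

\begin{lm} \label{L:Jac}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\tau\otimes\sigma$ occurs in a Jacquet module of $\delta(\p)$. Then $\tau=L(\Delta_1,\dots,\Delta_k)$, where each $\Delta_j=[b_j+1,a_j]$ may be empty. Moreover, $\sigma$ occurs in the representation obtained from $\delta(\p)$ by applying $\Jac_{a_j},\dots,\Jac_{b_j+1}$, first for $j=k$, then for $j=k-1$, and so on.
\item[(ii)] Let $\mathfrak{q}=(q_1>\cdots>q_k\geqslant 1)$ with $q_j=2b_j+1\leqslant p_j$, and put $\Delta_j=[b_j+1,a_j]$. Then $L(\Delta_1,\dots,\Delta_k)\otimes\delta(\mathfrak{q})$ occurs in a Jacquet module of $\delta(\p)$.
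\end{enumerate}
\end{lm}
\begin{proof}
(i) The segments of $\tau$, arranged by non-decreasing upper end, form the beginning of a word of $\delta(\p)$. When the upper end $x$ of a segment is read, the letter $x+1$ has not yet appeared. So $x$ begins one of the $k$ strings. Hence the upper ends are distinct members of $\{a_j\}$, and both assertions follow.

(ii) By (J2), the sequence of functors in (i) takes $\delta(\p)$ to $\delta(\mathfrak{q})$. So some $\tau\otimes\delta(\mathfrak{q})$ occurs in which $\tau$ has the word $\Delta_k\cdots\Delta_1$. By (i), the segments of $\tau$ are of the form $[b_j'+1,a_j]$, and this word is a shuffle of them. The letters of $\Delta_k$ must come from the $k$-th segment, so $b_k'\leqslant b_k$. The letters of $\Delta_{k-1}$ all exceed $b_k$, so they come from the $(k-1)$-th segment. Continuing in this way gives $b_j'\leqslant b_j$ for all $j$. The total lengths agree, so $b_j'=b_j$.
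\end{proof}

For a partition $\lambda$, put
$$N_t(\lambda)=\sum_i\min(\lambda_i,t),\qquad S_u(\lambda)=\sum_{i>u}\lambda_i.$$
Thus $N_t(\lambda)$ is the sum of the first $t$ rows of the transpose. One has $N_t(\lambda)\leqslant tu+S_u(\lambda)$, with equality if and only if $\lambda_u\geqslant t\geqslant\lambda_{u+1}$.

Let $\Lambda\in\mathcal{P}(\delta(\p))$ come from $\tau_1\otimes\cdots\otimes\tau_g\otimes\sigma$. Choose $\tau\otimes\sigma$ in a Jacquet module of $\delta(\p)$ such that $\tau_1\otimes\cdots\otimes\tau_g$ occurs in a Jacquet module of $\tau$. By \eqref{E:dom},
\begin{equation} \label{E:chain}
N_t(\Lambda)\leqslant ntu+S_u(\lambda(\sigma))+2S_u(\lambda(\tau))\leqslant ntu+S_u(\p).
\end{equation}
We say that $(t,u)$ is \emph{tight} for $\Lambda$ if equality holds throughout. With $\Delta_j$ as in Lemma \ref{L:Jac}(i), put $q_j=p_j-2|\Delta_j|$.

\begin{lm} \label{L:tight}
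Suppose that every $\Delta_j$ is non-empty. Let $(t,u)$ be tight, with $t$ even and $p_u>t$. If $q_{u+1}>\cdots>q_k\geqslant1$, then $q_u>t>q_{u+1}$. For $u=k$, the hypothesis on the $q_j$ is empty and the conclusion is $q_k>t$.
\end{lm}
\begin{proof}
Write $\lambda=\lambda(\sigma)$. By (J2), removing $\Delta_k,\dots,\Delta_{u+1}$ from $\delta(\p)$ gives the discrete series with blocks $(p_1,\dots,p_u,q_{u+1},\dots,q_k)$. Since $\sigma$ occurs in a Jacquet module of this representation, \eqref{E:dom} gives
$$S_u(\lambda)\leqslant\sum_{j>u}q_j,\qquad S_{u+1}(\lambda)\leqslant\sum_{j>u+1}q_j.$$
Also $S_u(\lambda(\tau))\leqslant\sum_{j>u}|\Delta_j|$, because the left hand side is the sum of the $k-u$ smallest lengths. Tightness therefore forces $S_u(\lambda)=\sum_{j>u}q_j$, as well as $\lambda_u\geqslant t\geqslant\lambda_{u+1}$. If $u<k$, then subtracting gives $q_{u+1}\leqslant\lambda_{u+1}\leqslant t$. As $q_{u+1}$ is odd, $q_{u+1}\leqslant t-1$.

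Suppose that $q_u<t$. Then, while $\Delta_u$ is being removed, the $u$-th block reaches the size $t-1$. The representation at that stage is non-zero. By (J2), it is irreducible and tempered with blocks $(p_1,\dots,p_{u-1},t-1,q_{u+1},\dots,q_k)$. Applying \eqref{E:dom} to it gives $S_{u-1}(\lambda)\leqslant t-1+\sum_{j>u}q_j$. Hence $\lambda_u\leqslant t-1$, a contradiction.
\end{proof}

\subsection{Representations with many maximal orbits}
Fix $s\geqslant1$ and put $k=2s+1$. For $1\leqslant c\leqslant s$, set $h_c=6c-3$ and $u_c=2(s-c)+3$. Define $\p$ by
$$p_1=n(6s+1),\qquad p_{u_c-1}=nh_c+2,\qquad p_{u_c}=nh_c.$$
The two blocks with indices $u_c-1$ and $u_c$ have opposite signs. We call them the $c$-th pair.

\begin{thm} \label{T:many}
Let $\pi$ be the genuine representation corresponding to the Aubert--Zelevinsky dual of $\delta(\p)$. Then $\WF(\pi)$ has at least $2^s$ elements.
\end{thm}
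\begin{proof}
For each subset $C\subset\{1,\dots,s\}$, we construct an element $\Lambda_C$ of $\mathcal{P}(\delta(\p))$ by applying Lemma \ref{L:Jac}(ii) $g$ times. At every step, remove a segment of length $6s+1$ from the first block. If $c\notin C$, remove a segment of length $h_c$ from each block of the $c$-th pair at every step. If $c\in C$, use the length $h_c+1$ at the first step and $h_c$ afterwards. The blocks remain positive and strictly decreasing throughout. The result is
$$\Lambda_C=\big((6s+1)^n\big)\cup\bigcup_{c\notin C}\big(h_c+2,\ h_c^{2n-1}\big)\cup\bigcup_{c\in C}\big((h_c+1)^4,\ h_c^{2n-5},\ h_c-2\big).$$
By inspection, the following pairs $(t,u)$ are tight for $\Lambda_C$:
\begin{enumerate}
\item[(a)] $(6c,\ u_c-2)$ for every $c$;
\item[(b)] $(6c-2,\ u_c-2)$ for $c\in C$;
\item[(c)] $(6c-4,\ u_c)$ for $c\notin C$.
\end{enumerate}
In each case $t$ and $k-u$ are even, so $N_t(\Lambda_C)=ntu+S_u(\p)$ is even. The $C$-collapse leaves an even partial sum unchanged, and lowers an odd one by at most $1$. Also, the transpose of $\Lambda_C$ has $6s+1>t$ rows. So the first $t$ rows of $d_{BV}(\Lambda_C)$ have sum $ntu+S_u(\p)$, and its first row is at least $nk-1$.

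By Corollary \ref{C:WF}, it suffices to show that no $\Lambda\in\mathcal{P}(\delta(\p))$ satisfies both $d_{BV}(\Lambda)\geqslant d_{BV}(\Lambda_C)$ and $d_{BV}(\Lambda)\geqslant d_{BV}(\Lambda_{C'})$ with $C\neq C'$. Suppose that $\Lambda$ does. The first $t$ rows of $d_{BV}(\Lambda)$ have sum at most $N_t(\Lambda)$. So by \eqref{E:chain}, all the pairs (a) are tight for $\Lambda$. Moreover, if $c$ lies in exactly one of $C$ and $C'$, then both (b) and (c) are tight for this $c$.

We also have $N_1(\Lambda)\geqslant nk-1$. By \eqref{E:dom}, each of $\lambda(\sigma)$ and $\lambda(\tau_i)$ has at most $k$ parts. The $\lambda(\tau_i)$ are counted twice in $\Lambda$, so each of them has exactly $k$ parts. Then $\lambda(\tau)\leqslant\sum_i\lambda(\tau_i)$ has $k$ parts, that is, every $\Delta_j$ is non-empty.

We claim that $q_1>\cdots>q_k\geqslant1$, and argue from the bottom up. First, $q_k\geqslant1$ by (J2). Suppose that $q_{j+1}>\cdots>q_k\geqslant1$. If $j$ is even, then $\epsilon_j\neq\epsilon_{j+1}$, and (J2) gives $q_j>q_{j+1}$. If $j$ is odd, then $j=u_{c'}-2$ for some $c'$. In this case Lemma \ref{L:tight}, applied to the pair (a) for $c'$, gives $q_j>q_{j+1}$. This proves the claim.

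We may now apply Lemma \ref{L:tight} to the pairs (b) and (c) for the index $c$ chosen above. This gives
$$6c-4<q_{u_c}<q_{u_c-1}<6c-2.$$
But there is only one odd integer between $6c-4$ and $6c-2$. This contradiction completes the proof.
\end{proof}

\begin{eg}
Take $n=3$ and $s=1$, so that $\p=(21,11,9)$ and $G=\Sp_{40}$. The two orbits constructed above are
$$d_{BV}(\Lambda_\emptyset)=(9,9,8,4,4,4,2),\qquad d_{BV}(\Lambda_{\{1\}})=(8,8,8,8,3,3,2).$$
Each lies in the closure of a member of $\WF(\pi)$, and no member of $\WF(\pi)$ has both in its closure.
\end{eg}

\end{document}
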